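# Constant Regret of Re-solving for Price-based Revenue Management without Non-degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In price-based revenue management, the re-solving heuristic resets prices in every period by solving a fluid model with the current inventory. Wang and Wang (2022) proved that its regret against the optimal policy is $O(1)$ when the initial inventory is non-degenerate. Their bound diverges near degenerate inventories, where their experiments suggested logarithmic regret. We show that non-degeneracy is unnecessary. In any resource network, the unmodified heuristic has $O(1)$ regret, uniformly in the initial inventory, provided the fluid solution stays away from the boundary of the set of feasible demand rates. For a single product, and for symmetric linear demand with substitutes, one constant covers all horizons and all inventories. We also determine the optimal revenue up to an additive constant. Finally, we show that the remaining hypothesis can be relaxed but not removed: the regret can be $\Theta(\ln T)$ when a product is on the verge of being priced out.

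## 1 Introduction

We consider the network pricing problem of Gallego and van Ryzin (1994, 1997). A seller offers $n$ products made from $m$ resources over $T$ periods. The consumption matrix $A\in\mathbb R_+^{m\times n}$ has nonzero rows $a_i^\top$. Periods are indexed backwards, $t=T,\dots,1$, and $y_t$ is the inventory at the start of period $t$.

The demand function $f$ is invertible, so the seller may choose a demand rate $x_t\in\mathcal D$ and post the prices $f^{-1}(x_t)$. Demand and inventory then satisfy
$$d_t=x_t+\xi_t\in\mathbb R^n_+,\qquad y_{t-1}=y_t-Ad_t, \tag{1}$$
where $\xi_t$ is centered noise. The expected revenue of the period is $r(x_t)=x_t^\top f^{-1}(x_t)$.

A policy is *admissible* if it is non-anticipating and $a_i^\top x_t=0$ whenever $y_{t,i}\le0$. As in the multi-product model of Wang and Wang (2022), demand is served in the period in which a resource runs out. Thus $y_0$ is bounded below by a constant when demand is bounded. (For $A=\mathrm{Id}$ and bounded prices, treating the excess demand as lost changes the revenue of every policy by $O(1)$.)

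Let $R^\pi=\mathbb E\sum_t r(x_t)$ be the revenue of a policy $\pi$, and let $R^*$ be its supremum over admissible policies. The *regret* of $\pi$ is $R^*-R^\pi$.

### 1.1 Existing Results on the Re-solving Heuristic

In period $t$, the re-solving heuristic $\pi^r$ uses the solution of the fluid model
$$\max\{r(x):\ x\in\mathcal D,\ tAx\le y_t^+\}. \tag{2}$$
Let $x^F$ be the solution at $t=T$. Jasin (2014) showed that $R^{\pi^r}\ge Tr(x^F)-O(\ln T)$ in non-degenerate instances. Comparing with the optimal policy gives a sharper bound.

**Theorem 1 (Wang and Wang 2022).** *Let $A=\mathrm{Id}$, let $r$ be smooth and strongly concave, and let $x^F$ be interior to $\mathcal D$. Assume that the noise is bounded and that its law is Lipschitz in the demand rate for the 2-Wasserstein distance. If the set of binding constraints in (2) is the same for all normalized inventories near $y_T/T$, then $R^*-R^{\pi^r}=O(1)$.*

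We refer throughout to the arXiv version of that paper; the journal version is stated for networks. The interiority of $x^F$ is implicit in the proof there (see Section 5.2).

For one product with unconstrained optimal rate $x^u$, the last hypothesis says $y_T/T\ne x^u$. Their bound grows like $(x^u-y_T/T)^{-4}$ as $y_T/T$ increases to $x^u$. At $y_T/T=x^u$, their experiments suggest logarithmic regret. They ask for a proof of this growth and for a modified policy with constant regret. They also ask for a benchmark within $O(1)$ of $R^*$.

### 1.2 Our Results: Uniformly Constant Regret and a Tight Benchmark

Our first result (Theorem 2) removes the non-degeneracy hypothesis and makes the constant uniform in the inventory. Dual prices may be zero or non-unique, and the binding rows of $A$ may be linearly dependent. In particular, the suggested logarithmic growth does not occur, and the heuristic needs no modification.

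Our second result (Theorem 3) is an explicit benchmark within $O(1)$ of $R^*$. Theorem 4 then gives a class of models in which the regret bound holds with no condition on the inventory at all.

Section 5 treats fluid solutions on the boundary of $\mathcal D$. The regret remains constant when some products are strictly priced out (Theorem 5). It can be $\Theta(\ln T)$ when a constraint defining $\mathcal D$ is weakly active (Theorem 6). Hence some hypothesis on $x^F$ is necessary in general.

## 2 Related Work

The closest work is Wang and Wang (2022), from which we take the comparison with $R^*$ and the use of a stopping time with bounded mean. Their proof, like that of Jasin (2014), relies on a fixed set of binding constraints. Ao, Jiang and Simchi-Levi (2026) allow zero or non-unique dual prices and obtain $O(\ln T)$ regret against the fluid value with a residual-correction policy. To our knowledge, only logarithmic bounds were known for degenerate instances with continuous prices. Atar and Reiman (2012) study network pricing through a diffusion control problem.

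In quantity-based revenue management with finitely many request types, re-solving has constant regret under non-degeneracy (Jasin and Kumar 2012). It can lose $\Omega(\sqrt T)$ otherwise, and constant regret then requires a modified policy (Arlotto and Gurvich 2019, Bumpensanti and Wang 2020, Vera and Banerjee 2021). For continuous reward distributions, Jiang, Ma and Zhang (2022), Chen and Wang (2025) and Zhang (2026) study regret under degeneracy against offline benchmarks. Chen and Wang show that plain re-solving can tolerate degeneracy in that setting, with polylogarithmic regret, and they leave the price-based problem open.

Several of our tools have precedents. Martingale dual prices appear in Akan and Ata (2009) and are related to the duality of Brown, Smith and Sun (2010). Grouping constraints by their slack on the central path follows Vavasis and Ye (1996). Lemma 3 is the conformal decomposition used in proximity theorems such as those of Cook et al. (1986). The downward induction on sets of constraints in Lemma 6 is in the spirit of Reiman and Williams (1988).

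## 3 Main Results

We make the following assumptions.

- **A1 (Domain).** The set $\mathcal D\subset\mathbb R^n_+$ is convex and compact, contains $0$, and has nonempty interior.
- **A2 (Concavity and smoothness).** The function $r$ is continuous and nonnegative on $\mathcal D$. In the interior it is $C^3$ and satisfies $\nabla^2r\preceq-\mu\,\mathrm{Id}$ for some $\mu>0$.
- **A3 (Noise).** Given the past, $\xi_t$ has a law $Q(x_t)$ with mean zero, and $\|\xi_t\|\le B$.
- **A4 (Covariance).** The covariance matrix $\Sigma(x)$ of $Q(x)$ is Lipschitz in $x$.

Assumption A4 is weaker than the Wasserstein condition of Theorem 1, because $\|\Sigma(x)-\Sigma(x')\|\le2B\,\mathcal W_2(Q(x),Q(x'))$. It also holds for Bernoulli demand, for which $\mathcal W_2$ is of order $|x-x'|^{1/2}$. The matrix $\Sigma(x)$ may be singular.

We call $x^F$ *$\rho$-interior* if the ball of radius $\rho$ around it lies in $\mathcal D$.

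### 3.1 Constant Regret without Non-degeneracy

**Theorem 2.** *Assume A1–A4. For every $\rho>0$ there is a constant $C$ such that $R^*-R^{\pi^r}\le C$ for all $T\ge1$ and all $y_T$ for which $x^F$ is $\rho$-interior.*

The mechanism is easiest to see for one product with $y_T=Tx^u$. The heuristic pulls the surplus $y_t-tx^u$ towards zero while it is negative, and leaves it alone while it is positive. During each halving of the remaining time, the surplus has a fixed chance of exceeding a large multiple of $\sqrt t$. It is then unlikely to return to zero. So only boundedly many of the $\log_2T$ halvings incur a loss, in expectation. Lemma 6 proves a version of this for networks.

### 3.2 A Benchmark within a Constant of the Optimal Value

Let $H=-\nabla^2r(x^F)$ and $G=AH^{-1}A^\top$. For $I\subset[m]$, let $A_I$ consist of the rows of $A$ in $I$, and define
$$P_I=A_I^\top G_{II}^\dagger A_I,\qquad \kappa(I)=\tfrac12\operatorname{tr}\big(P_I\,\Sigma(x^F)\big). \tag{3}$$
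Here $\dagger$ denotes the pseudoinverse, and $P_\varnothing=0$. Let $\bar x$ solve the barrier problem
$$\max_{x\in\mathcal D}\ Tr(x)+\sum_{i=1}^m\ln(y_{T,i}-Ta_i^\top x), \tag{4}$$
and let $\bar s=y_T-TA\bar x$. Our benchmark is
$$U_T=Tr(x^F)-\sum_{t=1}^T\frac{\kappa(I_t)}{t},\qquad I_t=\{i:\ \bar s_i^{\,2}\le t\}. \tag{5}$$

**Theorem 3.** *Under the hypotheses of Theorem 2,*
$$U_T-C\le R^{\pi^r}\le R^*\le U_T+C.$$
*If $A$ has full row rank and $\lambda^F$ is the fluid dual solution, then $I_t$ may be replaced by $\{i:\lambda^F_i\ge t^{-1/2}\}$.*

Thus resource $i$ contributes to the loss only while the remaining time exceeds about $(\lambda_i^F)^{-2}$. For one product, the theorem reads
$$R^*=Tr(x^F)-\tfrac12|r''(x^F)|\,\Sigma(x^F)\,\ln\big(1+T\,r'(x^F)^2\big)+O(1). \tag{6}$$
This gives the exact coefficient in the $\Omega(\ln T)$ gap of Wang and Wang (2022), and shows how that gap disappears at $x^u$.

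### 3.3 The Whole Range of Inventories

**Theorem 4.** *Assume A1–A4. Suppose $r$ extends to a strongly concave function on $\mathbb R^n$ with bounded Lipschitz Hessian. Suppose also that, for every $b\ge0$, the maximizer of the extension over $\{x\in\mathbb R^n:Ax\le b\}$ lies in $\mathcal D$. Then*
$$\sup_{T\ge1,\ y_T\ge0}\big(R^*-R^{\pi^r}\big)<\infty .$$

The hypotheses hold in two standard models.

- **One product.** Let $\mathcal D=[0,\bar d]$, $r\in C^3[0,\bar d]$ and $0<x^u<\bar d$. Extend $r$ by its second-order Taylor polynomials at the endpoints. The maximizer is $\min\{b,x^u\}\in\mathcal D$.
- **Linear demand with substitutes.** Let $A=\mathrm{Id}$ and $f(p)=d^0-Kp$, where $d^0>0$ and $K$ is symmetric positive definite with nonpositive off-diagonal entries. Let $\mathcal D=\{x\ge0:f^{-1}(x)\ge0\}$. With multiplier $\lambda\ge0$, the maximizer is $x=(d^0-K\lambda)/2$. If $\lambda_j>0$ then $x_j=b_j\ge0$, and if $\lambda_j=0$ then $x_j>0$. The prices $(K^{-1}d^0+\lambda)/2$ are nonnegative because $K^{-1}\ge0$ entrywise.

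## 4 Proofs

Constants $C,c>0$ may change from line to line. They never depend on $t$, $T$ or $y_T$. We write $\mathbb E_t$ for expectation given the history at the start of period $t$.

We write $X=O_*(a)$ if $\|X\|_{L^p}\le C_pa$ for every $p<\infty$. By Hölder's inequality, $O_*(a)\,O_*(a')=O_*(aa')$. By Burkholder's inequality, a martingale starting at zero with increments bounded by numbers $b_u$ has maximum $O_*\big((\sum b_u^2)^{1/2}\big)$.

| Notation | Meaning |
|---|---|
| $e_t=x_t-x^F$ | deviation from the initial fluid solution |
| $s_t$, $\lambda_t$ | slack and dual prices of the fluid model in period $t$ |
| $\bar s_i$, $\bar\lambda_i=1/\bar s_i$ | slack and dual prices of the barrier problem |
| $\mathcal T=\{\alpha,\dots,\beta\}$ | an *epoch*: a maximal interval on which $I_t$ equals a fixed set $I$ |
| $\varepsilon_t=\sqrt{\alpha/t}+\sqrt{t/\beta}$ | error scale within an epoch |

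We first prove the bounds in a system without the domain $\mathcal D$ (Sections 4.1–4.5). We then transfer them to the original problem (Sections 4.6 and 4.7).

### 4.1 The Unrestricted System

In the *unrestricted system*, actions range over $\mathbb R^n$ and inventories over $\mathbb R^m$, and demand may be negative. We assume that:

- $\mu\,\mathrm{Id}\preceq-\nabla^2r\preceq M\,\mathrm{Id}$ on $\mathbb R^n$, and $\nabla^2r$ is $M$-Lipschitz;
- A3 and A4 hold on $\mathbb R^n$;
- $|r(x^F)|+\|\nabla r(x^F)\|\le M$.

Re-solving chooses $x_t=\arg\max\{r(x):tAx\le y_t\}$. This problem is always feasible, because $A\ge0$ has nonzero rows. Put $s_t=y_t-tAx_t$ for $t\ge1$, and $s_0=y_0$. Let $\lambda_t$ be the multiplier of least norm. Then, for $t\ge1$,
$$\nabla r(x_t)=A^\top\lambda_t,\qquad \lambda_t\ge0,\qquad s_t\ge0,\qquad \lambda_t^\top s_t=0 .$$

A policy is *feasible* if it is non-anticipating, its actions are bounded, and $y_0\ge-B'\mathbf 1$ almost surely. Here $B'\ge B\|A\|$ is a fixed constant. Re-solving is feasible because $y_0=s_1-A\xi_1$. We define $U_T$ by (3)–(5), with $\mathbb R^n$ in place of $\mathcal D$.

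**Proposition 1.** *In the unrestricted system, every feasible policy earns at most $U_T+C$, and re-solving earns at least $U_T-C$.*

We begin with the barrier solution.

**Lemma 1.** *We have $\bar\lambda^\top s_T\le m$, $\ \|\bar x-x^F\|\le CT^{-1/2}$, $\ A^\top\bar\lambda=\nabla r(x^F)+O(T^{-1/2})$, and $\|\bar\lambda\|\le C$.*

*Proof.* The optimality condition of (4) is $\nabla r(\bar x)=A^\top\bar\lambda$. By strong concavity,
$$0\le T\big(r(x^F)-r(\bar x)\big)\le\bar\lambda^\top(\bar s-s_T)-\tfrac{\mu T}2\|x^F-\bar x\|^2 .$$
Since $\bar\lambda^\top\bar s=m$, the first three claims follow. For the last, note that $\|\lambda\|\le C\|A^\top\lambda\|$ for all $\lambda\ge0$, since $A\ge0$ has nonzero rows. ∎

The sets $I_t$ are nested, so there are at most $m+1$ epochs. In each epoch,
$$\bar s_i\le\sqrt\alpha\ \ (i\in I),\qquad \bar s_j>\sqrt\beta\ \ (j\notin I),\qquad t^{-1/2}\le\varepsilon_t\le2,\qquad \sum_{t\in\mathcal T}\frac{\varepsilon_t}{t}\le5 . \tag{7}$$
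Also $\|G_{II}^\dagger\|\le C$, because $G_{II}\succeq A_IA_I^\top/M$ and these two matrices have the same kernel.

### 4.2 An Upper Bound for Every Policy

We state the next lemma for a general action set $\mathcal X$, since we use it three times. Its proof needs only that $G$ is positive semidefinite, that each $\|G_{II}^\dagger\|$ is bounded, and that $P_I$ and $\kappa$ are given by (3).

**Lemma 2.** *Let $\eta\in(0,1]$ be a constant. Let $\hat\lambda\ge\eta\bar\lambda$ satisfy $\|\hat\lambda\|\le C$ and $\hat\lambda^\top s_T\le C$. For $x\in\mathcal X$ and $\|\nu\|\le\eta$, put $e=x-x^F$ and*
$$\Delta(x,\nu)=r(x)-r(x^F)-(\hat\lambda+\nu)^\top Ae .$$
*Suppose that*
$$\Delta(x,\nu)\le C(\|\nu\|+T^{-1/2})\|e\|-c\|e\|^2, \tag{8}$$
$$\Delta(x,\nu)\le\tfrac12\nu^\top G\nu+CT^{-1/2}\|e\|+C\|e\|^3 . \tag{9}$$
*Then every feasible policy with actions in $\mathcal X$ earns at most $U_T+C'$, for a constant $C'$.*

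*Proof.* Fix a policy. We build a nonnegative martingale of dual prices from its own noise.

For an epoch $\mathcal T$, let $L$ be the $m\times n$ matrix whose rows in $I$ form $G_{II}^\dagger A_I$ and whose other rows vanish. Then $L^\top A=L^\top GL=P_I$. Let $\nu^{\mathcal T}$ start at zero and move only in the periods $t\in\mathcal T$, according to
$$\nu^{\mathcal T}_{t-1}=\nu^{\mathcal T}_t+\chi_t\frac{L\xi_t}{t},\qquad \chi_t=\mathbf 1\Big\{\|\nu_t^{\mathcal T}\|+\frac{B\|L\|}{t}\le\frac{\eta}{(m+1)\sqrt\alpha}\Big\}.$$
This process is supported on $I$, and its norm never exceeds $\eta/((m+1)\sqrt\alpha)$.

Put $\nu_t=\sum_{\mathcal T}\nu_t^{\mathcal T}$ and $\gamma_t=\hat\lambda+\nu_t$. By (7), $\gamma_t\ge0$ and $\|\nu_t\|\le\eta$. Moreover, $\nu_t^{\mathcal T}=O_*(t^{-1/2})$. Chebyshev's inequality therefore gives $\Pr[\chi_t=0]\le C\alpha/t$ for $t\in\mathcal T$, and so
$$\sum_{t=1}^T\frac{\Pr[\chi_t=0]}{t}\le C. \tag{10}$$

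Let $\tau_t=\operatorname{tr}(P_{I_t}\Sigma(x_t))$. In period $t$, the vector $y_t-tAx^F$ changes by $-Ae_t-A\xi_t$. Telescoping its inner product with $\gamma_t$ gives
$$-C\le\mathbb E[\gamma_0^\top y_0]=\hat\lambda^\top s_T-\sum_t\mathbb E\Big[\gamma_t^\top Ae_t+\frac{\chi_t\tau_t}{t}\Big].$$
By orthogonality of martingale increments,
$$\sum_{t=1}^T\mathbb E[\nu_t^\top G\nu_t]=\sum_{t=1}^T\frac{t-1}{t^2}\,\mathbb E[\chi_t\tau_t]\le\sum_{t=1}^T\frac{\mathbb E[\chi_t\tau_t]}{t}.$$
Combining the last two displays, we get
$$\sum_t\mathbb E[r(x_t)-r(x^F)]\le C+\sum_t\mathbb E\Big[\Delta(x_t,\nu_t)-\tfrac12\nu_t^\top G\nu_t-\frac{\chi_t\tau_t}{2t}\Big].$$
By A4, $\tau_t/2\ge\kappa(I_t)-C_0\|e_t\|$ for a constant $C_0$. In view of (10), it remains to bound $\sum_t\mathbb E[\Xi_t]$, where
$$\Xi_t=\Delta(x_t,\nu_t)-\tfrac12\nu_t^\top G\nu_t+C_0\|e_t\|/t .$$
Put $\omega_t=\|\nu_t\|+t^{-1/2}$. By (8), $\Xi_t\le0$ unless $\|e_t\|\le C\omega_t$. In the latter case, (9) gives $\Xi_t\le C(\omega_t^3+\omega_tT^{-1/2})$. Hence $\mathbb E[\Xi_t]\le C(t^{-3/2}+(tT)^{-1/2})$, and these terms have a bounded sum. ∎

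### 4.3 Properties of the Re-solving Heuristic

In Sections 4.3 and 4.4, all processes are those of unrestricted re-solving.

**Lemma 3.** *Every $u\in\mathbb R^m$ can be written as $u=k+\zeta$, where $A^\top k=0$, $\|\zeta\|\le C\|A^\top u\|$, and each of $k_i,\zeta_i$ lies between $0$ and $u_i$.*

*Proof.* Consider the vectors $\zeta$ with $A^\top\zeta=A^\top u$ and each $\zeta_i$ between $0$ and $u_i$. Choose one of least $\ell_1$ norm. Let $\mathcal C$ be the closure of the cone of vectors with the same sign pattern as $\zeta$.

This cone contains no nonzero element of $\ker A^\top$, since subtracting a small multiple of such an element would reduce $\|\zeta\|_1$. By compactness, $\|A^\top v\|\ge c\|v\|$ on $\mathcal C$. There are finitely many sign patterns, so $c$ depends only on $A$. ∎

**Lemma 4.** *For all $1\le t\le T$ and $i\in[m]$:*

*(a) $\max_{u\ge t}\|e_u\|=O_*(t^{-1/2})$;*

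*(b) $\lambda_{t,i}\le(m+1)\bar\lambda_i+O_*(t^{-1/2})$;*

*(c) $s_{t,i}=O_*(\bar s_i)$, and this also holds for $t=0$.*

*Proof.* (a) Let $x$ and $x'$ solve the fluid model with $u$ periods and inventories $y$ and $y-Az$. Then $x'+z/u$ is feasible for the first problem, and $x-z/u$ is feasible for the second. Adding the two variational inequalities gives
$$(\nabla r(x)-\nabla r(x'))^\top(x'-x+z/u)\le0 .$$
Hence $\|x-x'\|\le(M/\mu)\|z\|/u$.

For $t/2\le u\le t$, we have $y_u=s_t+uAx_t-Az_u$, where $z_u=\sum_{v=u+1}^t(x_v-x_t+\xi_v)$. The point $x_t$ solves the fluid model with $u$ periods and inventory $s_t+uAx_t$, since it satisfies the same optimality conditions. Therefore $\|x_u-x_t\|\le C\|z_u\|/t$.

By Gronwall's inequality, $\max_u\|z_u\|\le C\max_u\|\sum_{v=u+1}^t\xi_v\|=O_*(\sqrt t)$. Since $s_u-s_t=-Az_u-uA(x_u-x_t)$, we obtain
$$\max_{t/2\le u\le t}\big(t\|x_u-x_t\|+\|s_u-s_t\|\big)=O_*(\sqrt t). \tag{11}$$
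Summing (11) along the times $t_l=\min\{2^lt,T\}$, stopped when they reach $T$, proves (a).

(b) Write $\lambda_t-\bar\lambda=k+\zeta_t$ as in Lemma 3. By (a) and Lemma 1, $\zeta_t=O_*(t^{-1/2})$. Since $s_t-\bar s$ lies in the range of $A$, we have $k^\top s_t=k^\top\bar s$.

If $k_i>0$, then $\lambda_{t,i}>0$ and so $s_{t,i}=0$. If $k_i<0$, then $|k_i|\le\bar\lambda_i$. Consequently,
$$\sum_{k_i<0}|k_i|s_{t,i}+\sum_{k_i>0}k_i\bar s_i=\sum_{k_i<0}|k_i|\bar s_i\le m. \tag{12}$$
In particular $k_i\le m\bar\lambda_i$, which proves (b).

(c) Suppose $s_{t,i}>0$ and $\|\zeta_t\|\le\bar\lambda_i/2$. Then $\lambda_{t,i}=0$, so $k_i\le-\bar\lambda_i/2$, and (12) gives $s_{t,i}\le2m\bar s_i$. Also $s_{T,i}\le m\bar s_i$ by Lemma 1. Going back to the smallest $l$ with $s_{t_l,i}\le2m\bar s_i$, we find
$$s_{t,i}\le2m\bar s_i+\sum_{l:\,t_l<T}\|s_{t_l}-s_{t_{l+1}}\|\,\mathbf 1\{\|\zeta_{t_l}\|>\bar\lambda_i/2\}.$$
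The indicator is at most $\min\{1,4\bar s_i^2\|\zeta_{t_l}\|^2\}$. By (11), the $l$-th term is $O_*(\sqrt{t_l}\min\{1,\bar s_i^2/t_l\})$. These bounds decay geometrically on both sides of $t_l=\bar s_i^2$, so their sum is $O(\bar s_i)$.

For $t=0$, use $s_0=s_1-A\xi_1$ and $\bar s_i\ge c$. ∎

### 4.4 Escape from Degenerate Constraints

Fix an epoch $\mathcal T$ with set $I$. For $t\in\mathcal T$, define
$$Y_t=\sqrt t\sum_{j\notin I}\lambda_{t,j},\qquad J_t=\{j\notin I:\lambda_{t,j}>0\}.$$
By Lemma 4 and (7), $Y_t=O_*(1)$ and $s_{t,i}=O_*(\sqrt\alpha)$ for $i\in I$.

Taylor's formula and Lemma 1 give $A^\top(\lambda_t-\bar\lambda)=-He_t+O_*(t^{-1}+T^{-1/2})$. Since $\bar\lambda_j<\beta^{-1/2}$ for $j\notin I$, it follows that
$$e_t=-H^{-1}\Big(\sum_{i\in I}(\lambda_{t,i}-\bar\lambda_i)a_i+\sum_{j\notin I}\lambda_{t,j}a_j\Big)+O_*\Big(\frac{\varepsilon_t}{\sqrt t}\Big). \tag{13}$$

Our aim is to show that the constraints outside $I$ contribute only $O(1)$ in total. The next lemma supplies the directions along which we measure the inventory.

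**Lemma 5.** *Let $J\subset[m]\setminus I$ be nonempty. There is a vector $w$ supported on $I\cup J$, with $\|w\|\le C$, for which one of the following holds:*

*(a) $(Gw)_i=0$ for $i\in I$, and $w_j\ge c$ and $(Gw)_j\ge c$ for $j\in J$;*

*(b) $A^\top w=0$, $w_J\ge0$, and $\sum_{j\in J}w_j=1$.*

*Proof.* Alternative (b) depends only on $A$, $I$ and $J$. If it fails, Motzkin's transposition theorem gives $v^0$ with $A_Iv^0=0$ and $A_Jv^0>0$.

Let $v$ minimize $\frac12v^\top Hv-\sum_{j\in J}\ln(a_j^\top v)$ subject to $A_Iv=0$. Then $Hv=A^\top w$ for some $w$ supported on $I\cup J$, with $w_j=1/(a_j^\top v)$ for $j\in J$.

Taking the inner product with $v$ gives $v^\top Hv=|J|$. Thus $\|v\|\le C$ and $w_j\ge c$. Taking the inner product with $v^0$ gives $w_j\le C$. Choosing $w_I$ of least norm then gives $\|w\|\le C$. Finally $Gw=Av$, which proves (a). ∎

**Lemma 6.** $\displaystyle\sum_{t\in\mathcal T}\frac{\mathbb E[Y_t^2]}{t}\le C$.

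*Proof.* For nonempty $J\subset[m]\setminus I$, put $X_t(J)=t^{-1/2}\sum_{j\in J}s_{t,j}$ and
$$\Gamma(J)=\sum_{t\in\mathcal T}\frac1t\,\mathbb E\Big[\frac{Y_t\,\mathbf 1\{J_t\subset J\}}{1+X_t(J)^2}+Y_t^2\,\mathbf 1\{J_t=J\}\Big].$$
We will show that
$$\Gamma(J)\le C+C\sum_{J'\supsetneq J}\Gamma(J'). \tag{14}$$
Downward induction on $|J|$ then bounds every $\Gamma(J)$, and summing over $J$ proves the lemma. Note that $X_t(J_t)=0$ by complementary slackness. Take $w$ from Lemma 5.

*Alternative (b).* Here $w^\top s_t=w^\top\bar s$. By (7),
$$\sqrt\beta\le\sum_{j\in J}w_j\bar s_j\le\sqrt t\,X_t(J)+O_*(\sqrt\alpha).$$
It follows that $1/(1+X_t(J)^2)=O_*(t/\beta)$. The integrand in $\Gamma(J)$ is at most $(Y_t+Y_t^2)/(1+X_t(J)^2)$. Hence $\Gamma(J)\le C\sum_{t\le\beta}1/\beta\le C$.

*Alternative (a).* Rescale $w$ by a constant so that $|w^\top A\xi_t|\le1/2$. Define
$$z_t=\frac{w^\top(y_t-tAx^F)}{\sqrt t},\qquad q_t=\frac1{\sqrt t}\sum_{j\in J}w_js_{t,j}\ge0,\qquad v_t=\sqrt t\sum_{j\notin I}(Gw)_j\lambda_{t,j}.$$
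By (13) and the identity $y_t-tAx^F=s_t+tAe_t$,
$$-\sqrt t\,w^\top Ae_t=v_t+O_*(\varepsilon_t),\qquad z_t=q_t-v_t+O_*(\varepsilon_t). \tag{15}$$
Since $|v_t|\le CY_t$, the negative part $z_t^-$ is $O_*(1)$.

We use the test function $h(z)=\int_z^\infty g$, where
$$g(z)=\begin{cases}1+z^2,&z\le0,\\ (1+z^2)^{-1},&z\ge0.\end{cases}$$
The function $g$ is decreasing, $h''$ is Lipschitz, and $0\le h''(z)\le2|z|g(z)$. Put $\psi(z)=zg(z)$. Each of $h$, $g$, $h''$, $\psi$, $\psi'$ and $z\psi'$ is bounded in absolute value by $C(1+z^-)^3$. Thus large positive values of $z_t$ do not affect the error terms below.

For $\alpha<t\le\beta$, we have
$$z_{t-1}=\sqrt{\tfrac t{t-1}}\,(z_t+\delta_t),\qquad \delta_t=-\frac{w^\top A(e_t+\xi_t)}{\sqrt t}=O_*(t^{-1/2}).$$
Let $\sigma_t^2=\mathbb E_t[(w^\top A\xi_t)^2]\le1/4$. Taylor's formula and (15) give
$$\mathbb E_t[h(z_t+\delta_t)]-h(z_t)=\frac1t\Big(-g(z_t)v_t+\frac{\sigma_t^2}2h''(z_t)\Big)+O_*\Big(\frac{\varepsilon_t}t\Big).$$
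Since $\frac{d}{du}h(e^uz)=-\psi(e^uz)$, we also have
$$h(z_{t-1})-h(z_t+\delta_t)=-\frac{\psi(z_t)}{2t}+O_*(t^{-3/2}).$$
Add these estimates. By (15), we may replace $z_t$ in the main terms by $\hat z_t=q_t-v_t$. Using $v_t+\hat z_t/2=(q_t+v_t)/2$ and $|\hat z_t|\le q_t+|v_t|$, we obtain
$$\begin{aligned}\mathbb E_t[h(z_{t-1})]-h(z_t)&\le-\frac{g(\hat z_t)}{t}\Big(\frac{q_t+v_t}2-\frac{q_t+|v_t|}4\Big)+O_*\Big(\frac{\varepsilon_t}t\Big)\\&\le-\frac{v_t^+g(q_t-v_t)}{4t}+\frac{3v_t^-g(q_t)}{4t}+O_*\Big(\frac{\varepsilon_t}t\Big).\end{aligned}$$
The last step uses $q_t\ge0$, and $g(q_t-v_t)\le g(q_t)$ when $v_t<0$.

Now sum over $t$, using $h\ge0$, $\mathbb E[h(z_\beta)]\le C$ and (7). The single term $t=\alpha$ is bounded, so
$$\sum_{t\in\mathcal T}\frac{\mathbb E[v_t^+g(q_t-v_t)]}t\le C+3\sum_{t\in\mathcal T}\frac{\mathbb E[v_t^-g(q_t)]}t. \tag{16}$$

Consider the left side of (16). If $J_t\subset J$, then $v_t\ge cY_t$ and $g(q_t-v_t)\ge g(q_t)\ge c/(1+X_t(J)^2)$. If $J_t=J$, then also $q_t=0$, so $v_tg(-v_t)\ge v_t^2\ge cY_t^2$. The left side is therefore at least $c\,\Gamma(J)$.

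Consider the right side. If $v_t<0$, then $J'=J\cup J_t$ strictly contains $J$. Moreover $J_t\subset J'$ and $X_t(J')=X_t(J)$. Since $q_t\ge cX_t(J)$,
$$v_t^-g(q_t)\le\frac{CY_t}{1+X_t(J')^2}.$$
The right side is therefore at most $C+C\sum_{J'\supsetneq J}\Gamma(J')$. This proves (14). ∎

### 4.5 Proof of Proposition 1

*Upper bound.* Let $D(x)=r(x^F)+\nabla r(x^F)^\top e-r(x)$, where $e=x-x^F$. Then
$$D(x)\ge c\|e\|^2,\qquad D(x)\ge\tfrac12e^\top He-C\|e\|^3 . \tag{17}$$
Take $\hat\lambda=\bar\lambda$ and $\eta=1$. By Lemma 1,
$$\Delta(x,\nu)=-D(x)-\nu^\top Ae+O(T^{-1/2}\|e\|).$$
Since $-\frac12e^\top He-\nu^\top Ae\le\frac12\nu^\top G\nu$, both (8) and (9) hold. Lemma 2 gives the upper bound.

*Lower bound.* By Lemmas 1 and 4(a),
$$r(x_t)-r(x^F)=\bar\lambda^\top Ae_t-\tfrac12e_t^\top He_t+O_*\big(t^{-3/2}+(tT)^{-1/2}\big).$$
We have $\sum_t\mathbb E[Ae_t]=s_T-\mathbb E[s_0]$, and $\bar\lambda^\top\mathbb E[s_0]\le C$ by Lemma 4(c). Hence re-solving earns at least
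$$Tr(x^F)-\frac12\sum_t\mathbb E[e_t^\top He_t]-C. \tag{18}$$

Fix an epoch, and split $H$ as $(H-P_I)+P_I$. For $i\in I$ we have $(H-P_I)H^{-1}a_i=0$. So (13) gives
$$\mathbb E[e_t^\top(H-P_I)e_t]\le C\big(\mathbb E[Y_t^2]+\varepsilon_t\big)/t .$$
By Lemma 6 and (7), these terms have a bounded sum over the epoch.

For the part $P_I$, the dynamics (1) give $(u-1)A(x_{u-1}-x_u)=-A\xi_u-(s_{u-1}-s_u)$. With $Z_t=\sum_{u=t+1}^\beta\xi_u/(u-1)$, it follows that
$$A_Ie_t=A_Ie_\beta-A_IZ_t-\sum_{u=t+1}^\beta\frac{(s_{u-1}-s_u)_I}{u-1}.$$
The first term is $O_*(\beta^{-1/2})$. The last is $O_*(\sqrt\alpha/t)$, by summation by parts and Lemma 4(c). Thus $A_Ie_t=-A_IZ_t+O_*(\varepsilon_t/\sqrt t)$, and $Z_t=O_*(t^{-1/2})$. By A4 and Lemma 4(a),
$$\mathbb E[e_t^\top P_Ie_t]\le\sum_{u=t+1}^\beta\frac{\mathbb E[\operatorname{tr}(P_I\Sigma(x_u))]}{(u-1)^2}+\frac{C\varepsilon_t}t\le\frac{2\kappa(I)}t+\frac{C'\varepsilon_t}t .$$
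Summing over the at most $m+1$ epochs and substituting in (18) gives $U_T-C$. ∎

### 4.6 Proofs of Theorems 2 and 3

It suffices to prove Theorem 3. We may assume that $T$ exceeds a constant, since otherwise all quantities involved are bounded.

The first three derivatives of $r$ are bounded at points whose distance from $\partial\mathcal D$ is at least $\rho/2$. Let $r_2$ be the second-order Taylor polynomial of $r$ at $x^F$. Let $\phi$ be a smooth function that equals $1$ on the unit ball and vanishes outside the ball of radius $2$. For $\delta\le\rho/4$, put
$$\tilde r(x)=r_2(x)+\phi\Big(\frac{x-x^F}{\delta}\Big)\big(r(x)-r_2(x)\big).$$
Then $\|\nabla^2\tilde r+H\|\le C\delta$ and $\|\nabla^3\tilde r\|\le C$. Extend $Q$ to $\mathbb R^n$ by composing it with the projection onto $\mathcal D$. For a small constant $\delta$, this defines an unrestricted system, with $\mu/2$ in place of $\mu$.

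The two systems agree within distance $\delta$ of $x^F$, and local maximizers of concave problems are global. So they have the same $x^F$. By Lemma 1, they also have the same $\bar x$ and $U_T$.

*Upper bound.* The inequalities (17) hold for the original $r$ on all of $\mathcal D$. The first follows from A2. The second follows from Taylor's formula when $\|e\|\le\delta$, and from $D\ge0$ otherwise. Lemma 2 with $\mathcal X=\mathcal D$ gives $R^*\le U_T+C$.

*Lower bound.* Run unrestricted re-solving. Let $T^\sharp$ be the largest $t$ with $\|e_t\|\ge\delta$, or $0$ if there is none. By Lemma 4(a), $\Pr[T^\sharp\ge t]\le C/t^2$, so $\mathbb E[T^\sharp]\le C$.

For $t>T^\sharp$, we have $y_t\ge tAx_t>0$, and $x_t$ solves (2). The original heuristic can therefore be coupled with the unrestricted one in these periods. Afterwards, the original heuristic earns at least $0$ and the unrestricted one at most $\sup\tilde r\le C$ per period. Proposition 1 gives $R^{\pi^r}\ge U_T-C-C\,\mathbb E[T^\sharp]$.

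*Full row rank.* In this case Lemma 1 gives $\|\bar\lambda-\lambda^F\|\le CT^{-1/2}$. Hence $\min\{T,\bar\lambda_i^{-2}\}$ and $\min\{T,(\lambda_i^F)^{-2}\}$ have bounded ratio. The two definitions of $I_t$ thus differ only on a set of periods over which $\sum1/t$ is bounded. ∎

*Remark.* The single-product model of Wang and Wang (2022) also allows $\mathcal D=[\underline d,\bar d]$ with $\underline d>0$ and decreasing $f$, where sales stop at stock-out. The proof covers this case with $\mathcal X=\mathcal D\cup\{0\}$. Indeed,
$$D(0)-D(\underline d)=\underline d\,\big(f^{-1}(\underline d)-r'(x^F)\big)\ge0,$$
so $D(0)\ge\mu\rho^2/2$ and (17) holds at $0$. Their degenerate numerical example therefore has bounded regret.

### 4.7 Proof of Theorem 4

Use the given extension of $r$, and extend $Q$ as above. Let $W_t(y)$ be the revenue of unrestricted re-solving with $t$ periods and inventory $y$. For $y\ge0$ the fluid solution lies in the compact set $\mathcal D$, so Proposition 1 holds with a uniform constant. This has two consequences.

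First, $R^*\le W_T(y_T)+C$, because admissible policies are feasible in the unrestricted system. Second, $W_t(y)\le W_t(y^+)+C$ for all $y\in\mathbb R^m$. This is because the actions of re-solving started at $y$ form a feasible policy when started at $y^+$.

By hypothesis, the action $x_t$ of the original heuristic is the unrestricted action at $y_t^+$. Also $y_{t-1}^+=(y_t^+-Ad_t)^+$. Therefore
$$W_t(y_t^+)=r(x_t)+\mathbb E_t[W_{t-1}(y_t^+-Ad_t)]\le r(x_t)+\mathbb E_t\big[W_{t-1}(y_{t-1}^+)+C\,\mathbf 1\{Ad_t\not\le y_t^+\}\big].$$
An exhausted resource is never used again, so the indicator equals $1$ in at most $m$ periods. Summing over $t$ gives $W_T(y_T)\le R^{\pi^r}+mC$. ∎

## 5 Extension to the Boundary of the Domain

### 5.1 Products That Are Strictly Priced Out

In a network, the fluid solution may assign zero demand to some products. The next theorem allows this when the reduced costs of those products are bounded away from zero. It still assumes nothing about which resource constraints bind.

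**Theorem 5.** *Assume A1–A4, and let $r$ be $C^3$ on a neighborhood of $\mathcal D$. For every $\rho>0$ there is a constant $C$ with the following property. Suppose the products split into a set $N$ and a nonempty set $S$, and there is $\lambda^F\ge0$ with $\|\lambda^F\|\le1/\rho$, such that:*

*(i) $x^F_N=0$, and every $x$ with $x_N=0$ and $\|x-x^F\|\le\rho$ lies in $\mathcal D$;*

*(ii) $(\lambda^F)^\top(y_T-TAx^F)=0$;*

*(iii) $A^\top\lambda^F-\nabla r(x^F)$ vanishes on $S$ and is at least $\rho$ on $N$.*

*Then $R^*-R^{\pi^r}\le C$.*

*Proof.* Let $A^S$ consist of the columns of $A$ in $S$. Since demand is nonnegative, $x_N=0$ forces $\xi_N=0$.

Apply the construction of Section 4.6 to the products in $S$ and the resources they use. It yields $U_T$, $\bar\lambda$, and processes $x_t,s_t,\lambda_t$, where we pad $x_t$ with zeros on $N$. For each remaining resource, set $\bar\lambda_i=0$, $\bar s_i=\infty$, $\lambda_{t,i}=\lambda^F_i$ and $s_{t,i}=y_{T,i}$.

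*Lower bound.* It suffices to show that $x_t$ solves the full problem (2) for $t>T^\sharp$, when $\delta$ is small. Lemma 3, applied to $A^S$, gives $\lambda_t-\lambda^F=k+\zeta$ with $\|\zeta\|\le C\delta$ and $k^\top s_t=k^\top s_T$.

If $k_i>0$ then $s_{t,i}=0$, and if $k_i<0$ then $s_{T,i}=0$. So $k^\top s_t\le0\le k^\top s_T$, and both sides vanish. The vector $\lambda'=\lambda_t-k=\lambda^F+\zeta$ is therefore nonnegative and complementary to $s_t$.

Moreover, $A^\top\lambda'-\nabla r(x_t)$ vanishes on $S$ and is at least $\rho-C\delta>0$ on $N$. Thus $x_t$ solves (2), and $R^{\pi^r}\ge U_T-C$ as before.

*Upper bound.* We apply Lemma 2 to the full system, with
$$G=A^SH_{SS}^{-1}(A^S)^\top,\qquad \hat\lambda=(1-\eta)\lambda^F+\eta\bar\lambda .$$
Since $\Sigma(x^F)$ vanishes outside $S\times S$, formula (3) gives the same $\kappa$ and $U_T$ as above. Also $\hat\lambda^\top s_T\le m$.

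Write $\Delta=-D(x)-\gamma^\top e$, where $\gamma=A^\top(\hat\lambda+\nu)-\nabla r(x^F)$. Then $\gamma_S=(A^S)^\top\nu+O(T^{-1/2})$. For a small constant $\eta$, every entry of $\gamma_N$ is at least $\rho/2$. As $e_N\ge0$, we get $\gamma_N^\top e_N\ge\frac\rho2\|e_N\|$, and (8) follows.

For (9), use
$$D(x)\ge\tfrac12e_S^\top H_{SS}e_S-C\|e_N\|\|e\|-C\|e\|^3 .$$
The quantity $(C\|e\|-\rho/2)\|e_N\|$ is nonpositive when $\|e\|\le\rho/(2C)$, and it is $O(\|e\|^3)$ otherwise. This gives (9), so $R^*\le U_T+C$. ∎

### 5.2 Logarithmic Regret at a Weakly Active Face

Consider two instances with $\mathcal D=[0,1]^2$, each specified by its prices $p=f^{-1}(x)$. Both satisfy A1–A4.

**Instance 1.** There is one resource, with $A=(1,1)$ and $y_T=T/2$. The prices are $p=(2-x_1,\ 1-x_2)$, and the demands are independent Bernoulli variables. Here $x^F=(1/2,0)$, and product 2 has zero reduced cost.

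**Instance 2.** Here $A=\mathrm{Id}$ and $y_T=(T/4,3T)$. The prices are $p=(2-x_1-x_2/2,\ 9/4-x_1/2-x_2)$. The demands $d_j$ are independent and uniform on $\{0,2x_j\}$. We have $x^F=(1/4,1)$, the constraint $x_2\le1$ is weakly active, and the second resource never binds.

**Theorem 6.** *In both instances, $R^*-R^{\pi^r}=\Theta(\ln T)$.*

Instance 1 shows that the strict inequality in Theorem 5(iii) cannot be dropped. Instance 2 satisfies the stated hypotheses (B1)–(B5) and (C1) of the multi-product theorem of Wang and Wang (2022). Their proof uses a first-order condition that requires interiority, so interiority must be read as a hypothesis there too.

*Proof.* In this proof $y_t$ denotes the inventory of the first resource, and $b=y_T/T$. Let $F(u)$ be the fluid revenue rate when that resource has capacity $u$ per period. For $|u-b|\le\delta$, with $\delta$ small, the resource binds and
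$$F(u)=F(b)+\lambda(u-b)-\varphi(u-b),\qquad \varphi(z)=(z^-)^2+k(z^+)^2 .$$
Direct calculation gives $(\lambda,k)=(1,1/2)$ in Instance 1 and $(\lambda,k)=(1/2,3/4)$ in Instance 2. We extend $F$ to $\mathbb R$ by this formula. The variance $\sigma^2(u)$ of one period's consumption is Lipschitz near $b$, and $\sigma(b)>0$.

For $|\theta|\le1$, define the process
$$u_t=\frac{y_t}t+\frac\theta{\sqrt t},\qquad y_{t-1}=y_t-u_t-\zeta_t .$$
Here $\zeta_t$ is the consumption noise of the fluid solution whose capacity is $u_t$ clipped to $[b-\delta,b+\delta]$. With $Z_t=\sum_{v=t+1}^T\zeta_v/(v-1)$, we have
$$\sqrt t\,(u_t-b)=-\theta+2\theta\sqrt{t/T}+O(1/t)-\sqrt t\,Z_t=O_*(1). \tag{19}$$

Let $\pi^\theta$ use the fluid solution with capacity $u_t$ until the first period $T^\sharp$ in which $|u_t-b|>\delta$ or $y_t\le0$. From then on it re-solves. Note that $\pi^0=\pi^r$.

The maximal inequality gives $\Pr[T^\sharp\ge t]\le C/t^4$. By the Cauchy–Schwarz inequality, $R^{\pi^\theta}=\sum_t\mathbb E[F(u_t)]+O(1)$. Also $\sum_t\mathbb E[u_t-b]=-\mathbb E[y_0]=\theta$. Hence
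$$R^{\pi^\theta}=TF(b)-\sum_{t=1}^T\frac1t\,\mathbb E\big[\varphi\big(\sqrt t(u_t-b)\big)\big]+O(1).$$

Let $t\to\infty$ and $T/t\to\infty$. The martingale $\sqrt tZ_t$ has increments $O(t^{-1/2})$. Its conditional variances sum to $t\sum_v\sigma^2(u_v)/(v-1)^2$, with $u_v$ clipped, and this tends to $\sigma^2(b)$ in probability. By the martingale central limit theorem (Hall and Heyde 1980), $\sqrt tZ_t$ converges in law to $\mathcal N\sim N(0,\sigma^2(b))$.

By (19), the expectations above are bounded and converge to $\Psi(\theta)=\mathbb E[\varphi(\mathcal N-\theta)]$. Therefore
$$R^{\pi^\theta}=TF(b)-(\Psi(\theta)+o(1))\ln T .$$
Since $\Psi'(0)=(1-k)\,\sigma(b)\sqrt{2/\pi}>0$, a small negative $\theta$ has $\Psi(\theta)<\Psi(0)$. The regret of $\pi^r$ is thus at least $(\Psi(0)-\Psi(\theta)-o(1))\ln T$.

The matching upper bound follows from the fluid bound $R^*\le TF(b)+O(1)$, which is Jensen's inequality. ∎

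## 6 Conclusion

Degeneracy of the inventory constraints does not harm the re-solving heuristic for price-based revenue management. When the fluid solution stays away from the boundary of the demand domain, the heuristic and the optimal policy are both within a constant of the benchmark $U_T$, uniformly in the inventory. A weakly active constraint of the demand domain, on the other hand, can cause logarithmic regret.

Two questions remain. We do not know a simple policy with constant regret for the instances of Section 5.2. We have also not classified the behavior of re-solving on the faces of $\mathcal D$ that Theorems 4 and 5 do not cover.
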